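\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\title[Stationarity for the $q$-Whittaker particle system]{A short proof of stationarity for the $q$-Whittaker particle system on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin and Toninelli showed that a $q$-deformation of the uniform measure on interlacing particles on the torus is stationary for the driven $q$-Whittaker dynamics. We give a short proof of their theorem, for all $q\in[0,1)$, all row parameters and all their sectors. The exit and entrance rates of a configuration are compared term by term, and their difference telescopes along each row. The dimer representation, the ergodicity of the chain and the differentiation of the rates, on which the original proof rests, are not needed.
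\end{abstract}
\maketitle

\section{Introduction}

Few driven particle systems in two dimensions have an explicit stationary measure that is not of product form. One of them is the $q$-Whittaker system on the torus, which can also be read as a $(2+1)$-dimensional growth model. Its particles sit on the rows of a discrete torus and interlace with those of the adjacent rows. Each jumps to the right at a rate that depends on three of its six neighbors, and pushes along the particles stacked directly above it. Corwin and Toninelli \cite[Theorem 1]{CT} proved that this dynamics preserves a Gibbs measure whose weight is a product of $q$-Pochhammer symbols of the gaps between neighbors. The purpose of this note is to give a simpler proof of that result, which is Theorem \ref{th:main} below.

The only earlier proof we know is the one in \cite{CT}. It first writes the probability flow into a configuration as a sum over particles. The main task is then to show that this sum equals the flow out. For this, the authors pass to dimers on the hexagonal lattice and use height functions to show that single-particle moves connect the state space. They then treat the position of a particle as a real variable, differentiate both sums, and verify two six-term rational identities. This shows that the difference of the two sums is constant, and conservation of probability forces the constant to be zero.

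We keep from \cite{CT} the plan of comparing the two sums, as well as the formula for the entrance rates. The simplification is to pair the exit rate of each particle with the entrance rate of its \emph{lower-left neighbor}. These two rates have the same denominator, and their difference is a discrete gradient along the row because
\begin{equation}\label{eq:xyz}
(1-x)(1-yz)-(1-xz)(1-y)=(y-x)(1-z).
\end{equation}
This line replaces the whole second part of the original proof. We also shorten the first part: the weight attached to a particle splits into a lower and an upper half, and the halves cancel in pairs inside a stack of pushed particles.

The ingredients have a history. The dynamics was defined on triangular arrays by Borodin and Corwin \cite{BC}, whose construction produces the rates as ratios of weights. The case $q=0$ is due to Borodin and Ferrari \cite{BF}, and its stationary measures were treated by Toninelli \cite{T}. On triangular arrays, the two rates that we compare are, up to the row parameter, the quantities $S_j$ and $T_j$ of Borodin and Petrov \cite[(8.1)]{BP}, who relate their sums in order to classify dynamics on Macdonald processes. Our identity \eqref{eq:gradient} is a local, periodic counterpart of that relation, and we claim no novelty for the algebra, only for its use on the torus. Checking stationarity through the reversed rates is a classical method \cite[Theorem 1.13]{Kelly}. It is used for push-block arrays in \cite{F}, and in a similar form for six-vertex dynamics on the torus in \cite{BB} (see also \cite{NP}). The proof below uses no result from any of these works.

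\subsubsection*{Outline} Sections \ref{sec:model} and \ref{sec:dynamics} define the measure and the dynamics, in the notation of \cite{CT}. The theorem is stated and proved in Section \ref{sec:invariance}.

\section{Configurations and Gibbs measure}\label{sec:model}

Fix integers $L,N,m_1,m_2$ with $1<m_1<L$, $1\le m_2<N$ and $m_1/L+m_2/N<1$. A configuration is a set of sites of $(\mathbb Z/L\mathbb Z)\times(\mathbb Z/N\mathbb Z)$, called particles, with $m_1$ of them in each row. A particle $p$ has horizontal position $x_p$ and row $r(p)$, and its right and left neighbors in that row are $p_1$ and $p_4$. The rows must \emph{interlace}: for every $p$, the row below has exactly one particle in the arc $(x_p,x_{p_1}]$. This particle is called $p_2$, and the one in $(x_{p_4},x_p]$ is called $p_3$. The row above then has exactly one particle $p_5$ in $[x_{p_4},x_p)$ and one particle $p_6$ in $[x_p,x_{p_1})$. The six \emph{gaps} at $p$, taken in $\{0,\dots,L-1\}$, are
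\begin{align*}
A_p&=x_{p_1}-x_p-1, & B_p&=x_{p_2}-x_p-1, & C_p&=x_p-x_{p_3},\\
D_p&=x_p-x_{p_4}-1, & E_p&=x_p-x_{p_5}-1, & F_p&=x_{p_6}-x_p.
\end{align*}
Each gap has two ends, and so two names: $D_p=A_{p_4}$, $E_p=B_{p_5}$ and $F_p=C_{p_6}$. Clearly $B_p\le A_p$ and $E_p\le D_p$. The particle $u=p_3$ has $u_5=p_4$, $u_6=p$ and $u_1=p_2$ (see Figure \ref{fig:neighbors}), whence
\begin{equation}\label{eq:gaps}
F_u=C_p,\qquad E_u=B_{p_4},\qquad A_u=B_p+C_p,\qquad D_p=E_u+C_p\qquad (u=p_3).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[x=1.1cm,y=1.2cm]
\foreach \y in {-1,0,1} \draw[dotted] (-4,\y)--(4,\y);
\draw[dashed] (-3,0)--(-1,-1)--(2,-1);
\foreach \x/\y/\g in {3/0/A, 2/-1/B, -1/-1/C, -3/0/D, -2/1/E, 1/1/F}
{\draw (0,0)--(\x,\y) node[pos=.6,fill=white,inner sep=1pt]{$\g_p$};
 \fill (\x,\y) circle (2pt);}
\fill (0,0) circle (2pt);
\node[above] at (0,.1) {$p$};
\node[above] at (3,0) {$p_1$};
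\node[below] at (2,-1) {$p_2$};
\node[below] at (-1,-1) {$u=p_3$};
\node[above] at (-3,0) {$p_4$};
\node[above] at (-2,1) {$p_5$};
\node[above] at (1,1) {$p_6$};
\end{tikzpicture}
\caption{The six gaps at $p$. The dashed lines are the gaps $E_u$ and $A_u$ that appear in \eqref{eq:gaps}.}
\label{fig:neighbors}
\end{figure}

The orbits of the permutation $p\mapsto p_6$ are disjoint \emph{loops} on the torus, and so they share their horizontal and vertical winding numbers $N_h$ and $N_v$. The state space $\Omega=\Omega_{L,N;m_1,m_2}$ is the sector of configurations with $m_1N_h/N_v=m_2$. In particular $N_h>0$.

Let $q\in[0,1)$ and $a_1,\dots,a_N>0$, with indices modulo $N$. Write $(q;q)_n=\prod_{i=1}^n(1-q^i)$, and let $q^0=1$ also for $q=0$. The Gibbs measure is the probability measure on $\Omega$ given by
\begin{equation}\label{eq:pi}
\pi(\eta)=\frac1Z\prod_p a_{r(p)}^{C_p}\,\frac{(q;q)_{A_p}}{(q;q)_{B_p}(q;q)_{C_p}}.
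\end{equation}

\section{The $q$-Whittaker dynamics on the torus}\label{sec:dynamics}

\begin{Definition}
A \emph{stack} is a sequence $V$ of one or more particles with the same horizontal position, in which each particle $p$ but the last is followed by $p_6$. The first particle $b$ is its \emph{bottom} and the last one $t$ is its \emph{top}. We write $V_p^+$ for the longest stack with bottom $p$, and $V_p^-$ for the longest stack with top $p$.
\end{Definition}

Since $N_h>0$, no stack contains a whole loop. Hence $V_p^\pm$ are well defined, and $b_3,t_6\notin V$. The neighbors $p_1,p_2,p_4,p_5$ of any $p\in V$ are also outside $V$, since their horizontal positions differ from $x_p$.

In the dynamics, each particle $p$ shifts $V_p^+$ one step to the right at rate
\begin{equation}\label{eq:rate}
R_p=a_{r(p)}\,\frac{(1-q^{B_p})(1-q^{D_p+1})}{1-q^{C_p+1}}.
\end{equation}
Call a one-step shift of a stack \emph{admissible} if it makes no gap $B$ or $C$ negative. After such a shift the rows still interlace, with the same neighbor relations. The loops therefore keep their winding numbers, and the configuration stays in $\Omega$. The inverse of an admissible shift is admissible.

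\begin{Lemma}\label{lem:moves}
The transitions of positive rate are exactly the admissible right shifts of stacks. Those that end in a given $\eta\in\Omega$ are the inverses of the left shifts of the stacks $V_t^-$ of $\eta$, one for each particle $t$ with $E_t>0$.
\end{Lemma}

\begin{proof}
If $u,p$ are consecutive in a stack $V$, then $C_p=0$, and \eqref{eq:gaps} gives $B_u\le A_u=B_p$ and $E_p\le D_p=E_u$. So on $V$ the gap $B$ is smallest at the bottom $b$, and $E$ is smallest at the top $t$. Among the gaps $B$ and $C$, a right shift lowers only $F_t=C_{t_6}$ and the $B_p$ with $p\in V$. It is thus admissible if and only if $F_t>0$ and $B_b>0$, that is, $V=V_b^+$ and $R_b>0$. A left shift lowers only $C_b$ and the $E_p=B_{p_5}$ with $p\in V$. It is thus admissible if and only if $V=V_t^-$ and $E_t>0$.
\end{proof}

\section{Stationarity of the Gibbs measure}\label{sec:invariance}

\begin{Theorem}[Corwin and Toninelli \cite{CT}]\label{th:main}
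For every $q\in[0,1)$ and $a_1,\dots,a_N>0$, the measure \eqref{eq:pi} on $\Omega_{L,N;m_1,m_2}$ is stationary for the dynamics with rates \eqref{eq:rate}.
\end{Theorem}

\begin{proof}
Define the entrance rates
\[
R^*_p=a_{r(p)+1}\,\frac{(1-q^{E_p})(1-q^{A_p+1})}{1-q^{F_p+1}},
\]
which vanish when $E_p=0$. We prove two identities below. First, if a transition $\sigma\to\eta$ shifts a stack $V$ with bottom $b$ and top $t$, then
\begin{equation}\label{eq:flow}
\pi(\sigma)R_b(\sigma)=\pi(\eta)R^*_t(\eta).
\end{equation}
Second, in every configuration and for every particle $p$,
\begin{equation}\label{eq:gradient}
R_p-R^*_{p_3}=a_{r(p)}\big(q^{B_{p_4}}-q^{B_p}\big).
\end{equation}
The flow out of $\eta$ is $\pi(\eta)\sum_pR_p(\eta)$. By Lemma \ref{lem:moves} and \eqref{eq:flow}, the flow into $\eta$ is $\pi(\eta)\sum_pR^*_p(\eta)$. These are equal, because $p\mapsto p_3$ is a permutation and the right side of \eqref{eq:gradient} sums to zero around each row. As $\Omega$ is finite, $\pi$ is stationary.

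\medskip
\noindent\emph{Proof of \eqref{eq:flow}.}
The weight \eqref{eq:pi} has one factor for each gap. Those of the six gaps at $p$ multiply to $\lambda_p\mu_p$, where
\[
\lambda_p=a_{r(p)}^{C_p}\,\frac{(q;q)_{D_p}}{(q;q)_{B_p}(q;q)_{C_p}},\qquad
\mu_p=a_{r(p)+1}^{F_p}\,\frac{(q;q)_{A_p}}{(q;q)_{E_p}(q;q)_{F_p}}.
\]
Only gaps with exactly one end in $V$ change in the transition, so $\pi$ changes by the same factor as $\prod_{p\in V}\lambda_p\mu_p$. If $u,p$ are consecutive in $V$, then $C_p=0$ and \eqref{eq:gaps} gives $\mu_u\lambda_p=1$. The product therefore equals $\lambda_b\mu_t$, both in $\sigma$ and in $\eta$. Going from $\sigma$ to $\eta$ raises $C_b,D_b$ and lowers $B_b$ by one, which multiplies $\lambda_b$ by $R_b(\sigma)$. Going from $\eta$ to $\sigma$ raises $F_t,A_t$ and lowers $E_t$ by one, which multiplies $\mu_t$ by $R_t^*(\eta)$. Hence $\pi(\eta)/\pi(\sigma)=R_b(\sigma)/R^*_t(\eta)$.

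\medskip
\noindent\emph{Proof of \eqref{eq:gradient}.}
Put $x=q^{B_p}$, $y=q^{B_{p_4}}$ and $z=q^{C_p+1}$. By \eqref{eq:gaps} and $r(p_3)+1=r(p)$,
\[
R_p=a_{r(p)}\,\frac{(1-x)(1-yz)}{1-z},\qquad
R^*_{p_3}=a_{r(p)}\,\frac{(1-y)(1-xz)}{1-z}.
\]
By \eqref{eq:xyz}, the difference is $a_{r(p)}(y-x)$.
\end{proof}

\begin{Remark}
Identity \eqref{eq:flow} also describes the time reversal of the stationary process: it shifts $V_p^-$ to the left at rate $R_p^*$. Ergodicity of the chain, which is a separate statement \cite[Lemma 1]{CT}, is neither used nor reproved here.
\end{Remark}

\end{document}
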